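# Wirsing's formula for complex multiplicative functions: exact range and optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex multiplicative function whose values at the primes have logarithmic mean $\varrho$, with $\Re\varrho>0$, and obey a convex constraint. Let $\kappa$ be the largest first Fourier coefficient of a periodic function with mean $\varrho$ obeying the same constraint. We show that Wirsing's asymptotic formula holds for all such $f$ if and only if $\Re\varrho>\kappa$. When $\varrho$ is interior to the constraint, we find the exact order of the remainder: its exponent is $\min(1,\Re\varrho-\kappa)$. No non-negative majorant is involved, and the $f(p)$ may be unbounded. For bounded $f(p)$ the formula also holds in short intervals. A special case is the optimal exponent in Tenenbaum's effective version of Wirsing's theorem.

**Keywords.** Multiplicative functions, Wirsing's theorem, effective mean values, short intervals.

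**2020 AMS Classification.** Primary 11N37, 11N56; Secondary 11N25, 11N64.

**Contents.** 1. Introduction and statement of results. 2. Applications. 3. Proof of Theorem 1.1. 4. Proof of Theorem 1.2. 5. Proof of Theorem 1.3. 6. Proof of Theorem 1.4. 7. Proofs of the corollaries.

## 1. Introduction and statement of results

A basic problem of multiplicative number theory is to pass from an average over the primes to an average over the integers. For a multiplicative function $f$, put
$$M(x;f):=\sum_{n\le x}f(n),\qquad Z(x;f):=\sum_{p\le x}\frac{f(p)}p,\qquad P(x;f):=\prod_{p\le x}\ \sum_{k\ge0,\ p^k\le x}\frac{f(p^k)}{p^k}.$$
Wirsing [24] showed that very weak information suffices when $f\ge0$. Suppose that $f$ is bounded on the primes, is of moderate size on higher prime powers, and satisfies
$$\sum_{p\le z}\frac{f(p)\log p}p\sim\varrho\log z\qquad(z\to\infty)\tag{1.1}$$
with $\varrho>0$. Then, with $\gamma$ denoting Euler's constant,
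$$M(x;f)=\frac{e^{-\gamma\varrho}x}{\Gamma(\varrho)\log x}\Big\{P(x;f)+o\big(e^{Z(x;f)}\big)\Big\}\qquad(x\to\infty).\tag{1.2}$$

For complex $f$, the theorems of Wirsing, Halász [8], Indlekofer, Kátai & Wagner [12] and Elliott [3] compare $f$ with a majorant $r\ge|f|$, with error $o(M(x;r))$. They give an asymptotic equivalent only when $f(p)$ is close on average to $r(p)p^{i\tau}$ for some $\tau$. Effective comparisons are due to Mangerel [14] and Tenenbaum [20], [21]. Complex means $\varrho$ are treated in [6] and [1], under estimates for $\sum_{p\le z}f(p)\log p$; see also [23]. Such estimates exclude the periodic oscillations of $f(p)$ in $\log p$ that (1.1) allows.

The closest earlier result is Tenenbaum's effective form of (1.2) [20, th. 1.2], on which [21] and [22] rely. Let $0<b<1$ and $2b\le\varrho\le A$, and put
$$\beta:=1-\frac{\sin(\pi\varrho/A)}{\pi\varrho/A},\qquad \mathfrak h:=\frac{1-b}{\min(1,\varrho)-b}.$$
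Let $\omega_f:=1$ if $f$ is real and $\omega_f:=\frac12$ otherwise. Let $r\ge|f|$ be multiplicative, with $r(p)\le A$ and subject to the second condition in (1.7) below. Assume that, for $x^\varepsilon<z\le x$,
$$\sum_{p\le x}\frac{r(p)-\Re f(p)}p\le c\log(1/\varepsilon),\tag{1.3}$$
$$\sum_{x^\varepsilon<p\le z}\frac{\{r(p)-\Re f(p)\}^{\mathfrak h}\log p}p\ll\varepsilon^{\delta_1\mathfrak h}\log z,\tag{1.4}$$
$$\sum_{p\le z}\frac{\{r(p)-\varrho\}\log p}p\ll\varepsilon\log z.\tag{1.5}$$
If $1/\sqrt{\log x}<\varepsilon\le\frac12$, $c=\frac12\beta b$ and $0<\delta_1\le\frac23\beta b$, Tenenbaum's theorem gives
$$M(x;f)=\frac{e^{-\gamma\varrho}x}{\Gamma(\varrho)\log x}\Big\{P(x;f)+O\big(\varepsilon^\delta e^{Z(x;f)}\big)\Big\}\tag{1.6}$$
with $\delta=\omega_f\delta_1$. In particular $c\le\frac14\beta\varrho$ and $\delta\le\frac13\omega_f\min(2,\beta\varrho)$.

We shall see that the true limits are $c<\beta\varrho$ and $\delta\le\min(1,\beta\varrho-c)$. This is one case of a result in which $\varrho$ is complex, the majorant $r$ is absent, and boundedness is replaced by a moment condition.

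Fix $q\in\,]1,2]$. For $2\le x\le\infty$, let $\mathcal M_q(x;A,B)$ be the class of multiplicative functions such that
$$\sum_{p\le z}|f(p)|^q\log p\le Az\quad(2\le z\le x),\qquad\sum_{p^k\le x,\ k\ge2}\frac{|f(p^k)|\log p^k}{p^k}\le B.\tag{1.7}$$
Let $\mathcal M_q^*(x;A,B)$ be the subclass in which also $\max_{p\le x}|f(p)|\le A$ and $\sum_{p^k\le x,\,k\ge2}|f(p^k)|p^{-3k/4}\le B$. We quantify (1.1) by
$$\Big|\sum_{p\le z}\frac{f(p)\log p}p-\varrho\log z\Big|\le A\varepsilon\log x\qquad(1\le z\le x),\tag{1.8}$$
which for $f=r$ is weaker than (1.5). Given $2\le w\le x^\varepsilon$, put
$$F_z(\tau):=\exp\sum_{p\le z}\frac{f(p)}{p^{1+i\tau}},\qquad H(z):=\sup_{\tau\in\mathbb R}\ \min\Big\{1,\Big(|\tau|+\frac1{\log z}\Big)\varepsilon\log x\Big\}\frac{|F_z(\tau)|}{(1+|\tau|/w)^{q-1}},$$
$$R:=e^{Z(w;|f|)}+\int_w^x\frac{H(z)}{z\log z}\,dz.$$

**Theorem 1.1.** *Let $A,B,b>0$, $|\varrho|\le A$, $\Re\varrho\ge b$, $0<\varepsilon\le\frac12$ and $2\le w\le x^\varepsilon$. If $f\in\mathcal M_q(x;A,B)$ satisfies (1.8), then*
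$$M(x;f)=\frac{e^{-\gamma\varrho}x}{\Gamma(\varrho)\log x}\big\{P(x;f)+O(R)\big\}.\tag{1.9}$$
*If moreover $f\in\mathcal M_q^*(x;A,B)$ and $\max(x/w,x^{9/10})\le y\le\frac12x$, then*
$$\sum_{x-y<n\le x}f(n)=\frac{e^{-\gamma\varrho}y}{\Gamma(\varrho)\log x}\big\{P(x;f)+O(R)\big\}.\tag{1.10}$$
*The implied constants depend at most on $q,A,B,b$.*

We next find how large $R$ can be. A *constraint* is a convex, lower semicontinuous function $\Phi:\mathbb C\to\,]-\infty,\infty]$, finite at more than one point, such that $\Phi(\zeta)\ge c_0|\zeta|^q-1/c_0$ for some $c_0>0$. Write $\langle\varphi\rangle$ for the mean of a $2\pi$-periodic function $\varphi(\theta)$. When $\Phi(\varrho)\le0$, define
$$\kappa=\kappa(\Phi,\varrho):=\sup\Big\{|\langle\varphi e^{-i\theta}\rangle|\ :\ \varphi\in L^q(\mathbb R/2\pi\mathbb Z),\ \langle\varphi\rangle=\varrho,\ \langle\Phi\circ\varphi\rangle\le0\Big\}.\tag{1.11}$$
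We call $\varrho$ *regular* if $\Phi(\varrho)<0$ and $\varrho$ lies in the relative interior of $\{\Phi<\infty\}$. In that case $\Phi(\varrho\pm d)<0$ for some $d\ne0$, and the choice $\varphi=\varrho+d\cos\theta$ shows that $\kappa>0$.

The main example is $\Phi=-1$ on a compact convex set and $\Phi=\infty$ outside it. Condition (1.13) below then says that the $f(p)$ lie in this set. For a real segment $[a_1,a_2]$, the extremal $\varphi$ equals $a_2$ on an arc and $a_1$ elsewhere, so that
$$\kappa=\frac{a_2-a_1}\pi\sin\Big(\pi\frac{\varrho-a_1}{a_2-a_1}\Big).\tag{1.12}$$
For $[0,A]$ this gives $\varrho-\kappa=\beta\varrho$. A second example is $\Phi(\zeta)=|\zeta-\varrho|^2-\sigma^2$. Here Bessel's inequality gives $\kappa=\sigma$, or $\kappa=\sigma/\sqrt2$ if only real values are allowed.

**Theorem 1.2.** *Let $\Phi$ be a constraint, let $\varrho$ be regular with $\Re\varrho>0$, and let $(\log2)/\log x\le\varepsilon\le\frac12$. Suppose that $f\in\mathcal M_q(x;A,B)$ satisfies (1.8) and*
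$$\sum_{x^\varepsilon<p\le z}\frac{\Phi(f(p))}p\le A\qquad(x^\varepsilon<z\le x).\tag{1.13}$$
*Then Theorem 1.1 holds with $w=x^\varepsilon$ and*
$$R\ll\big(\varepsilon+e^D\varepsilon^{\Re\varrho-\kappa}\big)\big|e^{Z(x;f)}\big|,\qquad D:=\sum_{p\le x^\varepsilon}\frac{|f(p)|-\Re f(p)}p.\tag{1.14}$$
*If we assume only $\Phi(\varrho)\le0$ instead of regularity, the same holds with any fixed $\kappa'>\kappa$ in place of $\kappa$. The implied constants do not depend on $f,x,\varepsilon$.*

The order of magnitude in (1.14) is exact, including the factor $e^D$.

**Theorem 1.3.** *Let $\Phi$ be a constraint, let $\varrho$ be regular with $\Re\varrho>0$, and let $A_0>0$. There are constants $A,B,U_0$ with the following property. Let $w\ge2$, $U\ge U_0$ and $0\le a_p\le A_0$ $(p\le w)$. Then there exist $x$ with $\log x\asymp U\log w$, and a function $f$ satisfying the hypotheses of Theorem 1.2 with $x^\varepsilon=w$, such that $f(p)=a_pp^i$ for $p\le w$ and*
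$$\Big|M(x;f)-\frac{e^{-\gamma\varrho}xP(x;f)}{\Gamma(\varrho)\log x}\Big|\gg\frac x{\log x}\big(\varepsilon+e^D\varepsilon^{\Re\varrho-\kappa}\big)\big|e^{Z(x;f)}\big|.$$

For a fixed function we obtain necessary and sufficient conditions.

**Theorem 1.4.** *Let $\Re\varrho>0$. Let $\mathcal W_q(\varrho)$ be the set of functions that satisfy (1.1) and lie in $\mathcal M_q(\infty;A,B)$ for some $A,B$.*

(i) *A function $f\in\mathcal W_q(\varrho)$ satisfies (1.2) provided that*
$$\lim_{T\to\infty}\ \limsup_{x\to\infty}\ \sup_{|\tau|\ge T/\log x}\frac{|F_x(\tau)|}{(1+|\tau|)^{q-1}|F_x(0)|}=0.\tag{1.15}$$
*If $q=2$ and no Euler factor of $\sum f(n)n^{-s}$ vanishes on $\Re s=1$, this condition is also necessary.*

(ii) *Let $\Phi$ be a constraint with $\Phi(\varrho)\le0$. Formula (1.2) holds for every $f\in\mathcal W_q(\varrho)$ with $\sum_{p\le z}\Phi(f(p))(\log p)/p\le o(\log z)$ if and only if $\Re\varrho>\kappa(\Phi,\varrho)$.*

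Part (ii) includes the non-regular values of $\varrho$. For those values we have not determined the exact order of the remainder.

The proof of Theorem 1.1 inserts a Lipschitz estimate into the integral equation of Wirsing [24] and Levin & Fainleib [13]. Lipschitz and short interval estimates for mean values were developed in [11], [2], [7], [5] and [15]. Ours follows Halász's method, with the triple convolution and the use of the Brun–Titchmarsh inequality found in Granville, Harper & Soundararajan [5]. We sort the integers by their two largest blocks of prime factors and smooth each term at its own scale. This avoids all losses of logarithms.

The reduction to exponentially multiplicative functions is taken from [20]. Lemma 4.1 extends an inequality used for $[0,A]$ in [20, §4.2], where the extremal step function also appears. Related extremal problems occur in the upper bounds of [10] and [9]. Examples built from a periodic function of $\log p$, or by altering $f$ on large primes, are used in [10], [16] and [5].

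**Notation.** We write $\varrho_1:=\Re\varrho$. For complex quantities, the symbols $O,o,\ll,\asymp$ refer to moduli. A multiplicative function $g$ is *exponentially multiplicative* if $g(p^k)=g(p)^k/k!$ for all $p,k$.

## 2. Applications

We first return to the setting of [20].

**Corollary 2.1.** *Let $b,\varrho,A,f,r$ be as in (1.3)–(1.5), with arbitrary fixed $c\ge0$ and $\delta_1>0$, and let $(\log 2)/\log x\le\varepsilon\le\frac12$. The right side of (1.3) may be increased by $O(1)$, and that of (1.5) may be replaced by $\varepsilon\log x$. For fixed $\varrho<A$, formula (1.6) holds with*
$$\delta=\min\{1,\ \omega_f\delta_1,\ \beta\varrho-c\}.$$
*It holds uniformly for $2b\le\varrho\le A$ if $\beta\varrho$ is replaced by $\min(\beta\varrho,\varrho-\kappa_0)$, for any fixed $\kappa_0>0$.*

*For $\varrho<A$, no exponent larger than $\min(1,\beta\varrho-c)$ is admissible, and for $c\ge\beta\varrho$ the relative error need not tend to $0$ with $\varepsilon$. This remains true under (1.5) as stated, with $\varepsilon>1/\sqrt{\log x}$ and with the left side of (1.4) equal to zero.*

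The choice $\kappa_0=\frac12b$ recovers [20, th. 1.2]. The gain is already visible for $f=r$, where the exponent $\frac13\min(2,\beta\varrho)$ becomes $\min(1,\beta\varrho)$.

As an example in short intervals, let $0<\varrho<1$ and $(\log2)/\log x\le\varepsilon\le\frac1{10}$. Let $\mathcal P$ be a set of primes whose indicator function satisfies (1.8). By Theorem 1.2, for $x^{1-\varepsilon}\le y\le\frac12x$, the number of integers in $]x-y,x]$ composed of primes from $\mathcal P$ is
$$\Big\{1+O\big(\varepsilon^{\varrho-(\sin\pi\varrho)/\pi}\big)\Big\}\frac{e^{-\gamma\varrho}y}{\Gamma(\varrho)\log x}\prod_{p\le x,\ p\in\mathcal P}\Big(1-\frac1p\Big)^{-1}.$$

When (1.1) holds with a rate at every scale, the factor $e^D$ disappears.

**Corollary 2.2.** *Let $\Phi$ be a constraint, let $\varrho$ be regular with $\varrho_1>\kappa$, and let $0<a\le1$. Suppose that $f\in\mathcal M_q(\infty;A,B)$ and that, for $2\le y\le z$,*
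$$\Big|\sum_{p\le z}\frac{f(p)\log p}p-\varrho\log z\Big|\le A(\log z)^{1-a},\qquad\sum_{y<p\le z}\frac{\Phi(f(p))}p\le A.$$
*Put $C_f:=\Gamma(\varrho)^{-1}\prod_p(1-1/p)^\varrho\sum_{k\ge0}f(p^k)p^{-k}$. Then, uniformly in $f$ and $x\ge3$,*
$$M(x;f)=x(\log x)^{\varrho-1}\Big\{C_f+O\Big(\frac1{(\log x)^{\varrho_1-\kappa}}+\frac{\log\log x}{(\log x)^{a\min(1,\varrho_1)}}\Big)\Big\}.$$
*The factor $\log\log x$ may be omitted if $a=1$. For large $A,B$, the exponent $\min(\varrho_1-\kappa,\,a,\,a\varrho_1)$ in this uniform estimate is best possible.*

Finally, we record three explicit cases of Theorem 1.4.

**Corollary 2.3.** *Let $\varrho_1>0$ and $f\in\mathcal W_q(\varrho)$. Each of the following conditions implies (1.2):*

(i) *$f(p)\ge0$ for all $p$;*

(ii) *$\sum_{p\le z}|f(p)-\varrho|^2(\log p)/p\le\{\sigma^2+o(1)\}\log z$, where $0\le\sigma<\varrho_1$, or $0\le\sigma<\varrho\sqrt2$ if $f$ is real;*

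(iii) *$-1\le f(p)\le1$ for all $p$, and $\varrho>\varrho^*=0.4705\ldots$, where $\frac12\pi\varrho^*=\cos(\frac12\pi\varrho^*)$.*

*The bounds in* (ii) *and* (iii) *cannot be relaxed to equalities, and* (i) *fails for $q=1$.*

## 3. Proof of Theorem 1.1

### 3.1. Lemmas

Put $L:=\log x$, $\ell:=\varepsilon L\ge\log2$ and $R_0:=e^{Z(w;|f|)}$. We may assume that $f(p^k)=0$ for $p^k>x$. By (1.7) and Hölder's inequality,
$$\sum_{p\le z}|f(p)|\log p\ll z,\qquad\sum_{p\le z}\frac{|f(p)|\log p}p\ll\log z.\tag{3.1}$$
Hence $H(z)\asymp H(z')$ when $\log z\asymp\log z'$. Considering $\tau=0$ and $z\ge\sqrt x$, we also get
$$R\gg\varepsilon\big|e^{Z(x;f)}\big|.\tag{3.2}$$

We prove both formulae together, taking $h:=1$ for (1.9) and $h:=-\log(1-y/x)$ for (1.10). Thus $1/w\le h\le1$, and $h<1$ occurs only when the $f(p)$ are bounded.

We work with complex measures on $\mathbb R$, and identify a function with the measure having it as density. The unit mass at $u$ is $\boldsymbol\delta_u$, the total variation of $\mu$ is $\|\mu\|_1$, and $u\mu$ is the product of $\mu$ by the variable. Put
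$$\widehat\mu(s):=\int e^{-su}d\mu(u),\qquad[\mu]_\alpha:=\int e^{\alpha u}d|\mu|(u),\qquad\exp\mu:=\sum_{m\ge0}\frac{\mu^{*m}}{m!}.$$
We have $u\exp\mu=(u\mu)*\exp\mu$. We shall often use the fact that, if $|X(v)|\le e^{-\alpha v}$ for all $v$, then $|X*\mu(v)|\le[\mu]_\alpha e^{-\alpha v}$ for all $v$.

Let $g$ be exponentially multiplicative with $g(p)=f(p)$, and put
$$\nu:=\sum_{p\le x}\frac{f(p)}p\boldsymbol\delta_{\log p},\qquad G:=\exp\nu=\sum_{n\ge1}\frac{g(n)}n\boldsymbol\delta_{\log n}.$$
Let $u_j:=2^{j+2}\log w$, and let $J\ge0$ be minimal with $u_J\ge L$. Let $\nu_0$ and $\nu_j$ be the restrictions of $\nu$ to $[0,u_0]$ and $]u_{j-1},u_j]$. Put $G_j:=\exp(\nu_0+\dots+\nu_j)$ and, for $1\le j\le J$,
$$\Delta_j:=G_j-G_{j-1},\qquad H_j:=H\big(\min(x,e^{u_j})\big),\qquad\eta_j:=e^{-u_j/4},\qquad\chi_j:=\eta_j^{-1}\mathbf 1_{[0,\eta_j]}.$$
By (3.1), $[\nu_j]_{1/u_j}\ll1$ for $j\ge1$, and $[G_j]_{1/u_j}\ll e^{O(j)}R_0$ for $j\ge0$. Moreover $\eta_j/h\le e^{-u_j/8}$. Therefore
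$$\sum_{1\le j\le J}H_j\ll R,\qquad\sum_{1\le j\le J}(\eta_j/h)^{1-1/q}[\Delta_j]_{1/u_j}\ll R_0.\tag{3.3}$$

The first lemma is a variant of Gallagher's inequality [4].

**Lemma 3.1.** *Let $X$ be a function supported in an interval of length $u\ge1$. If $\int_I|X|^q\le a^qh$ for every interval $I$ of length $h$, then*
$$\int_{\mathbb R}|\widehat X(i\tau)|^2(1+h|\tau|)^{q-2}d\tau\ll a^2u.$$

*Proof.* We have $\|X\|_q^q\ll a^qu$, so Plancherel's formula settles the case $q=2$. Let $q<2$, $T\ge1/h$ and $\chi:=T\mathbf 1_{[0,1/T]}$. Hölder's inequality gives $\|X*\chi\|_\infty\le a(hT)^{1/q}$. Since $|\widehat\chi(i\tau)|\gg1$ for $|\tau|\le T$,
$$\int_{-T}^T|\widehat X(i\tau)|^2d\tau\ll\|X*\chi\|_2^2\le\|X*\chi\|_\infty^{2-q}\|X\|_q^q\ll a^2u(hT)^{2/q-1}.$$
We sum over $T=2^n/h$, noting that $q-2+2/q-1=(q-1)(q-2)/q<0$. ∎

**Lemma 3.2.** *Let $1\le k\le j\le J$. For intervals $I$, we have*
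$$|\nu_j|(I)\ll\frac{h^{1/q}|I|^{1-1/q}}{u_j}\quad(\eta_j\le|I|\le h),\qquad\int_I\big(|\nu_j|*\chi_k\big)^q\ll\frac h{u_j^q}\quad(|I|=h).$$

*Proof.* Let $\sum_I$ denote a sum over primes with $\log p\in I\,\cap\,]u_{j-1},u_j]$. Such primes satisfy $p^{-1/2}\le\eta_j$. The Brun–Titchmarsh inequality therefore gives $\sum_I1/p\ll|I|/u_j$ for $|I|\ge\eta_j$, and so
$$|\nu_j|(I)^q\ll\Big(\frac{|I|}{u_j}\Big)^{q-1}\sum\nolimits_I\frac{|f(p)|^q}p.$$
For $|I|\le2h$ the last sum is $\ll h/u_j$. This follows from (1.7) if $h=1$, and from the Brun–Titchmarsh inequality if the $f(p)$ are bounded. This proves the first bound. For the second, apply the displayed inequality to $[v-\eta_k,v]$ and integrate over $v\in I$. ∎

### 3.2. A Lipschitz estimate

Put $v_0:=2+2\log(1/h)$.

**Proposition 3.3.** *Let $K$ be a function supported in $[0,1]$, with $\|K\|_1+h\operatorname{Var}K\ll1$. Let $\Omega$ be a measure supported in $[-\ell,0]$, with $\|\Omega\|_1\ll1$ and $\widehat\Omega(0)=0$. Then*
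$$\|G*K*\Omega\|_1\ll R,\qquad G*K*\Omega(v)\ll R/v\quad(v\ge v_0).$$

*Proof.* We begin by smoothing. Put $K_k:=K*\chi_k*\chi_k$. Then $|K-K_k|(v)$ is at most the oscillation of $K$ on $[v-2\eta_k,v]$, so $\|K-K_k\|_1\ll\eta_k/h$. Cut the line into intervals of length $h$ or $\eta_k$, respectively, and apply Lemma 3.2. For $1\le k\le j\le J$ and all real $v$, this gives
$$\nu_j*K(v)\ll\frac{e^{-v/u_j}}{u_j},\qquad\nu_j*(K-K_k)(v)\ll\Big(\frac{\eta_k}h\Big)^{1-1/q}\frac{e^{-v/u_j}}{u_j}.\tag{3.4}$$
The exponential factor may be inserted because both functions vanish for $v>u_j+3$.

Write $\Omega=\Omega_k*\Omega_k'$, where $(\Omega_k,\Omega'_k)$ is $(\Omega,\boldsymbol\delta_0)$ if $u_k\ge\ell$, and is $(\boldsymbol\delta_0,\Omega)$ otherwise. Put
$$W_k:=\Delta_k*K*\chi_k*\Omega_k.$$
For $s=\sigma+i\tau$ with $\sigma=\pm1/u_k$, we have
$$\widehat\Omega_k(s)\ll\min(1,\ell|s|),\qquad\widehat K(s)\ll\frac1{1+h|\tau|},$$
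and, by (3.1),
$$\widehat\Delta_k(s)=\widehat G_k(s)\big(1-e^{-\widehat\nu_k(s)}\big)\ll\big|\widehat\nu_k(s)F_{\min(x,e^{u_k})}(\tau)\big|.$$
As $h\ge1/w$, it follows that $\widehat W_k(s)\ll H_k|\widehat\nu_k(s)\widehat\chi_k(s)|(1+h|\tau|)^{q-2}$. Apply Lemmas 3.1 and 3.2 to $e^{-\sigma u}(\nu_k*\chi_k)$. We obtain
$$\int_{\mathbb R}|\widehat W_k(\sigma+i\tau)|^2(1+h|\tau|)^{2-q}d\tau\ll H_k^2/u_k\qquad(\sigma=\pm1/u_k).\tag{3.5}$$

By Plancherel's formula, $\int|W_k(v)|^2e^{2|v|/u_k}dv\ll H_k^2/u_k$. The Cauchy–Schwarz inequality then gives $\|W_k\|_1\ll H_k$. The first assertion now follows from (3.3) and the decomposition
$$G*K*\Omega=G_0*K*\Omega+\sum_{1\le k\le J}\big\{\Delta_k*(K-K_k)*\Omega+W_k*\chi_k*\Omega_k'\big\}.$$

For the second assertion, we claim that
$$\nu_j*\chi_k*W_k(v)\ll H_ke^{-v/u_j}/u_j\qquad(1\le k<j\le J,\ v\in\mathbb R).\tag{3.6}$$
Let $X_m$ be the restriction of $\nu_j*\chi_k$ to $[mu_k,(m+1)u_k[$. It vanishes unless $0\le mu_k\le u_j+1$. Lemmas 3.1 and 3.2 give
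$$\int_{\mathbb R}|\widehat X_m(\sigma+i\tau)|^2(1+h|\tau|)^{q-2}d\tau\ll e^{-2\sigma mu_k}u_k/u_j^2.$$
Together with (3.5) and the Cauchy–Schwarz inequality, this yields
$$X_m*W_k(v)=\frac1{2\pi}\int_{\mathbb R}\widehat X_m(s)\widehat W_k(s)e^{sv}d\tau\ll e^{\sigma(v-mu_k)}H_k/u_j.$$
With the better sign of $\sigma$, the exponential equals $e^{-|v/u_k-m|}$. Its sum over $m$ is $\ll\min\{1,e^{-(v-u_j-1)/u_k}\}\ll e^{-v/u_j}$. This proves (3.6).

Next,
$$\nu_j*G_{j-1}*K*\Omega=\nu_j*K*G_0*\Omega+\sum_{1\le k<j}\big\{\nu_j*(K-K_k)*\Delta_k*\Omega+\nu_j*\chi_k*W_k*\Omega_k'\big\}.$$
Since $\Omega$ is supported on the negative half-line, $[\Omega]_{1/u_j}\ll1$. By (3.3), (3.4) and (3.6), the displayed function is therefore $\ll Re^{-v/u_j}/u_j$. We also have $\Delta_j=T_j*\nu_j*G_{j-1}$, where $T_j:=\sum_{m\ge0}\nu_j^{*m}/(m+1)!$ satisfies $[T_j]_{1/u_j}\ll1$. Hence
$$(G-G_0)*K*\Omega(v)\ll R\sum_{j\ge1}\frac{e^{-v/u_j}}{u_j}\ll\frac Rv\qquad(v>0).$$

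In view of the support of $\Omega$, it remains to show that $G_0*K(v)\ll R_0/v$ for $v\ge v_0$. If $h=1$, this follows from $u|G_0|\le(u|\nu_0|)*\exp|\nu_0|$, because $u|\nu_0|$ has bounded mass on unit intervals.

If $h<1$, we use Shiu's theorem [19]: a non-negative multiplicative function $g_0$ bounded by a fixed divisor function satisfies
$$\sum_{X-Y<n\le X}g_0(n)\ll\frac{Ye^{Z(X;g_0)}}{\log X}\qquad(X\ge2,\ X^{1/3}\le Y\le X).$$
Take for $g_0$ the restriction of $|g|$ to the integers with no prime factor above $w^4$. We get $|G_0|(I)\ll hR_0/v$ for all intervals $I\subset[v-1,v]$ of length at most $h$, which suffices. ∎

### 3.3. Proof in the exponentially multiplicative case

Now take $K(u):=e^{-u}\mathbf 1_{[0,h[}(u)/(1-e^{-h})$, so that
$$N(v):=G*K(v)=\frac1{e^v-e^{v-h}}\sum_{e^{v-h}<n\le e^v}g(n).$$
We shall prove that
$$vN(v)=\Lambda\,(v/L)^\varrho+O(R)\quad(v_0\le v\le L),\qquad\Lambda:=\frac{e^{Z(x;f)-\gamma\varrho}}{\Gamma(\varrho)}.\tag{3.7}$$

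Let $\psi_1\ge0$ be smooth and supported in $[-\ell,0]$, with integral $1$ and $\|\psi_1'\|_1\ll1/\ell$. Put $\psi:=K*\psi_1$ and $S:=G*\psi$. Apply Proposition 3.3 to the four pairs
$$(K,\ \boldsymbol\delta_0-\psi_1),\qquad(K,\ \ell\psi_1'),\qquad(K,\ (u\psi_1)'),\qquad(uK,\ \psi_1').$$
We have $u\psi=K*(u\psi_1)+(uK)*\psi_1$, and all our functions vanish for $v<-\ell$. Hence
$$N(v)-S(v)\ll R/v\quad(v\ge v_0),\qquad\|S\|_\infty\le\|S'\|_1\ll R/\ell,\qquad\|G*(u\psi)\|_\infty\ll R.\tag{3.8}$$

We extend $\nu$ beyond $L$ by its expected value. Put
$$\nu_\infty:=\varrho\,\mathbf 1_{u>L}\frac{du}u,\qquad\nu^*:=\nu+\nu_\infty,\qquad Y:=\exp\nu_\infty,\qquad S^*:=S*Y.$$
Then $[Y]_{-1/L}\ll1$ and $|Y-\boldsymbol\delta_0|([0,L+\ell])\ll\ell/L$. By (3.8),
$$S^*(v)=S(v)+O(R/L)\qquad(v\le L).\tag{3.9}$$
By (1.8), we may write $u\nu^*=\varrho\mathbf 1_{u\ge0}\,du+dE$, where $E(u)=0$ for $u\le0$ and $|E(u)|\le A\ell$ for all $u$.

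Let $m(v):=\int_{-\infty}^vS^*$. Since $S^*=(\exp\nu^*)*\psi$, we have
$$vS^*(v)=(u\nu^*)*S^*(v)+Y*G*(u\psi)(v)=\varrho\,m(v)+Y*\big\{E*S'+G*(u\psi)\big\}(v).$$
The function in braces vanishes for $v<-\ell$, and it is $O(R)$ by (3.8). Thus
$$vm'(v)=\varrho\,m(v)+O\big(Re^{v/L}\big)\qquad(v>0).\tag{3.10}$$
Integrate the derivative of $m(v)v^{-\varrho}$ between $L$ and $v$. Since $\varrho_1\ge b$, we get
$$m(v)=m(L)(v/L)^\varrho+O\big(Re^{2v/L}\big)\qquad(v>0).\tag{3.11}$$
Also $m(v)\ll R$ on $[-\ell,0]$. For $s:=3/L$ it follows that
$$\widehat{S^*}(s)=s\int m(v)e^{-sv}dv=m(L)\Gamma(\varrho+1)3^{-\varrho}+O(R).$$

On the other hand, $\widehat{S^*}(s)=\widehat\psi(s)\exp\widehat{\nu^*}(s)$, where $\widehat\psi(s)=1+O(\varepsilon)$ and
$$\widehat{\nu^*}(s)-Z(x;f)=\varrho\Big\{\int_0^L\frac{e^{-su}-1}udu+\int_L^\infty\frac{e^{-su}}udu\Big\}+\int_0^L\frac{e^{-su}-1}udE(u).$$
The expression in braces equals $-\gamma-\log3$. The last integral is $O(\varepsilon)$, since its integrand is monotone and bounded by $s$ in modulus. By (3.2) we conclude that $\varrho\,m(L)=\Lambda+O(R)$. Now (3.7) follows from (3.8)–(3.11).

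### 3.4. Completion of the argument

Write $f=g*\xi$ as a Dirichlet convolution. Then $\xi(p)=0$ and
$$\xi(p^k)=\sum_{0\le j\le k}\frac{(-f(p))^j}{j!}f(p^{k-j}).$$
By (1.7) we have $f(p)\ll p^{1/q}$, and hence $\sum_p|f(p)|^2(\log p)/p^2\ll1$. It follows that $\sum_{p,k}|\xi(p^k)|(\log p^k)/p^k\ll1$. Put $\Xi:=\sum_n\xi(n)/n$. Multiplicativity and a comparison of Euler factors give
$$\sum_{n\ge1}\frac{|\xi(n)|\log2n}n\ll1,\qquad P(z;f)=e^{Z(z;f)}\Big\{\Xi+O\Big(\frac1{\log z}\Big)\Big\}\quad(z\ge2).\tag{3.12}$$
These estimates hold for every $f\in\mathcal M_q(\infty;A,B)$. In the class $\mathcal M_q^*$ we have similarly $\sum_n|\xi(n)|n^{-3/4}\ll1$.

Put $\varpi:=\sum_n\xi(n)n^{-1}\boldsymbol\delta_{\log n}$ in the case of (1.10). In the case of (1.9), let $\varpi$ be the convolution of this measure with $(1-e^{-1})\sum_{j\ge0}e^{-j}\boldsymbol\delta_j$. The sum to be evaluated, divided by $y$ or $x$ respectively, equals
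$$\int N(L-u)\,d\varpi(u).$$
In both cases $\widehat\varpi(0)=\Xi$ and $\int(1+u)\,d|\varpi|\ll1$.

We may assume that $x$ is large, so that $v_0\le L/2$. By (3.2), $\Lambda/L\ll R$. Hence (3.7) shows that the range $u\le L/2$ contributes $\{\Xi\Lambda+O(R)\}/L$.

Consider the range $u>L/2$. If $h=1$, then (3.8) gives $N(v)\ll R$ for $v\ge2$, and this bound is trivial for $v<2$. Since $|\varpi|(]L/2,\infty[)\ll1/L$, the contribution is $O(R/L)$. If $h<1$, then $N\ll x^{1/10}L^A$ trivially, while $|\varpi|(]L/2,\infty[)\ll x^{-1/8}$. The contribution is again $O(R/L)$. By (3.12) and (3.2), this proves Theorem 1.1. ∎

## 4. Proof of Theorem 1.2

### 4.1. Lemmas

**Lemma 4.1.** *Let $\Phi(\varrho)\le0$. The supremum (1.11) is attained by some $\varphi$ with $\langle\varphi e^{-i\theta}\rangle=\kappa$. Suppose that $\kappa'>\kappa$, or that $\kappa'=\kappa$ and $\varrho$ is regular. Then there exist $\lambda\in\mathbb C$, $\mu\ge0$ and a real function $\Psi(\theta)=\sum_{m\in\mathbb Z}\Psi_me^{im\theta}$ such that $\Psi_0\le\kappa'$, $\sum_m|\Psi_m|\log(2+|m|)<\infty$, and*
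$$\Re(\zeta e^{-i\theta})\le\Psi(\theta)+\Re\{\lambda(\zeta-\varrho)\}+\mu\Phi(\zeta)\qquad(\theta\in\mathbb R,\ \Phi(\zeta)<\infty).\tag{4.1}$$

*Proof.* Let $V(\zeta,t)$ be the supremum of $\Re\langle\varphi e^{-i\theta}\rangle$ subject to $\langle\varphi\rangle=\zeta$ and $\langle\Phi\circ\varphi\rangle\le t$. By translation invariance, $V(\varrho,0)=\kappa$. The function $V$ is concave and non-decreasing in $t$. By Jensen's inequality, it is finite exactly on $\{\Phi(\zeta)\le t\}$.

The sets $\{\varphi:\langle\Phi\circ\varphi\rangle\le t\}$ are convex and bounded in $L^q$, and they are closed by Fatou's lemma. They are therefore weakly compact. Hence the supremum is attained and $V$ is upper semicontinuous.

An upper semicontinuous concave function is the infimum of its affine majorants, and the infimum is attained at relative interior points of its domain [18, th. 12.1, 23.4]. If $\varrho$ is regular, $(\varrho,0)$ is such a point. In both cases we obtain
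$$V(\zeta,t)\le\kappa'+\Re\{\lambda(\zeta-\varrho)\}+\mu t,\tag{4.2}$$
and monotonicity in $t$ forces $\mu\ge0$. If $\kappa'>\kappa$, we may arrange that $\mu>0$, because $t$ is bounded below on the domain of $V$.

Define
$$\Psi(\theta):=\sup_{\Phi(\zeta)<\infty}\big(\Re\{\zeta e^{-i\theta}-\lambda(\zeta-\varrho)\}-\mu\Phi(\zeta)\big),$$
so that (4.1) holds. By separability, the supremum may be restricted to a countable set of $\zeta$. Apply (4.2) to functions $\varphi$ taking finitely many values. Monotone convergence then gives $\langle\Psi\rangle\le\kappa'$.

If $\mu>0$, the supremum may be restricted to a bounded set, so $\Psi$ is Lipschitz. If $\mu=0$, then $\kappa'=\kappa$, and an extremal $\varphi$ satisfies $\Re\langle\varphi e^{-i\theta}-\lambda(\varphi-\varrho)\rangle=\kappa\ge\langle\Psi\rangle$. The supremum is then attained at $\zeta=\varphi(\theta)$ for almost all $\theta$. Consequently, for each $t$,
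$$|\Psi(\theta+t)-\Psi(\theta)|\le|t|\{|\varphi(\theta)|+|\varphi(\theta+t)|\}\quad\text{for almost all }\theta.$$

In either case $\|\Psi(\cdot+t)-\Psi\|_q\ll|t|$. So $\Psi$ agrees almost everywhere with an absolutely continuous function whose derivative is in $L^q$. We replace $\Psi$ by this function, and (4.1) persists by continuity. The Hausdorff–Young inequality gives $\sum|m\Psi_m|^{q/(q-1)}<\infty$, and Hölder's inequality completes the proof. ∎

**Lemma 4.2.** *Let $\Psi$ be as above, and put $\mathcal L(\tau):=1/|\tau|+\log(2+|\tau|)$. For $2\le y\le z$ and $\tau\ne0$,*
$$\sum_{y<p\le z}\frac{\Psi(\tau\log p)}p=\Psi_0\log\frac{\log z}{\log y}+O\Big(\log\Big\{2+\frac{\mathcal L(\tau)}{\log y}\Big\}\Big).$$

*Proof.* For the Riemann zeta function we have, uniformly,
$$\sum_{p\le z}p^{-1-i\tau}=\log\zeta(1+1/\log z+i\tau)+O(1).$$
Moreover $(\zeta'/\zeta)(\sigma+i\tau)\ll\mathcal L(\tau)$ for $\sigma>1$ [17, th. 6.7]. Hence $\sum_{y<p\le z}p^{-1-i\tau}\ll1$ when $\log y\ge\mathcal L(\tau)$. Bounding smaller primes trivially, we see that this sum is always $\ll\log\{2+\mathcal L(\tau)/\log y\}$. Now expand $\Psi$ in its Fourier series and use $\mathcal L(m\tau)\le|m|\mathcal L(\tau)$ for $m\ne0$. ∎

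### 4.2. Completion of the argument

We write $\kappa$ for $\kappa'$ in the non-regular case, so that $\kappa>0$ throughout. Now $w=e^\ell$. Put
$$Q:=\big|e^{Z(w;f)}\big|=e^{-D}R_0,\qquad\mathcal R(U):=QU^{\varrho_1-1}+R_0U^\kappa.$$
Since $Q\le R_0$, we see by distinguishing the cases $\varrho_1-1\le\kappa$ and $\varrho_1-1>\kappa$ that
$$(U'/U)^\kappa\ll\mathcal R(U')/\mathcal R(U)\ll(U'/U)^{\kappa+\varrho_1}\qquad(1\le U\le U').\tag{4.3}$$
By (1.8) and partial summation, there is a number $c_f$ such that
$$Z(e^v;f)=\varrho\log v+c_f+O(\ell/v)\qquad(\ell\le v\le L).\tag{4.4}$$
Thus $e^{Z(e^v;f)}\asymp Q(v/\ell)^{\varrho_1}$, and (1.14) amounts to $R\ll\mathcal R(1/\varepsilon)$. By (4.3), it suffices to prove that
$$H(z)\ll\mathcal R(U)\qquad(w\le z\le x,\ U:=(\log z)/\ell).\tag{4.5}$$

Put $a:=\ell|\tau|$ and $a_0:=\min(1,\kappa/A)$. The minimum in the definition of $H(z)$ is at most $a+1/U$. We distinguish three ranges.

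Suppose that $a\ge a_0$. Apply (4.1) with $\zeta=f(p)$ and $\theta=\tau\log p$. By (4.4), (1.13) and Lemma 4.2,
$$\Re\sum_{w<p\le z}\frac{f(p)}{p^{1+i\tau}}\le\kappa\log U+O\Big(\log\Big\{2+\frac{\log(2+|\tau|)}\ell\Big\}\Big).$$
Since $\log(2+|\tau|)\le\ell+\log(2+|\tau|/w)$, we get $F_z(\tau)\ll R_0U^\kappa(1+|\tau|/w)^{q-1}$.

Suppose that $a\le1/U$. Then $F_z(\tau)\asymp F_z(0)$ by (3.1), and the contribution to $H(z)$ is $\ll QU^{\varrho_1-1}$.

Suppose that $1/U<a<a_0$, and put $t:=1/|\tau|$. The primes $p\le e^t$ contribute a factor $\asymp Qa^{-\varrho_1}$ to $F_z(\tau)$. For the others, integration by parts gives
$$\Big|\int_t^{\log z}\frac{e^{-i\tau u}}u\{\varrho\,du+dE(u)\}\Big|\le Aa\log(aU)+O(1)\le\kappa\log(aU)+O(1).$$
The contribution to $H(z)$ is thus $\ll Qa^{1-\varrho_1}(aU)^\kappa$. This is monotone in $a$, and it is at most $\mathcal R(U)$ at both $a=1/U$ and $a=1$.

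This proves (4.5), and hence the theorem. ∎

We record two facts for later use. First, the proof is uniform in $\varrho$ as long as $\varrho_1$ and $\kappa$ are bounded away from $0$, and $\varrho,\kappa,\lambda,\mu$ and $\sum|\Psi_m|\log(2+|m|)$ are bounded.

Secondly, we may apply the theorem at $e^v$ with the same $w$. For $f\in\mathcal M_q(\infty;A,B)$, put $C:=\Xi e^{c_f-\gamma\varrho}/\Gamma(\varrho)$. By (3.12) and (4.4) we have, for $2\ell\le v\le L$,
$$\frac{e^{-\gamma\varrho}P(e^v;f)}{\Gamma(\varrho)v}=Cv^{\varrho-1}+O\Big(\frac{Q(v/\ell)^{\varrho_1-1}}v\Big),\qquad\frac{M(e^v;f)}{e^v}=Cv^{\varrho-1}+O\Big(\frac{\mathcal R(v/\ell)}v\Big).\tag{4.6}$$
If the hypotheses hold for all $x$ with the same $w$, we may take $c_f:=\lim_{v\to\infty}\{Z(e^v;f)-\varrho\log v\}$. Then (4.6) holds for all $v\ge2\ell$.

## 5. Proof of Theorem 1.3

**Lemma 5.1.** *Let $\Phi(\varrho)\le0$. There are numbers $\varphi_p$ such that, for $2\le y\le z$,*
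$$\sum_{p\le z}|\varphi_p|^q\log p\ll z,\qquad\sum_{p\le z}\frac{\varphi_p\log p}p=\varrho\log z+O(1),\qquad\sum_{p\le z}\frac{\varphi_p}{p^{1+i}}=\kappa\log\log z+O(1),$$
$$\sum_{y<p\le z}\frac{\Phi(\varphi_p)}p\le O(1),\qquad\sum_{p\le z}\frac{\Phi(\varphi_p)\log p}p\le O(1).$$

*Proof.* Let $\varphi$ be the extremal function of Lemma 4.1, and let $\mathfrak m$ be Mertens' constant. Define consecutive intervals $I_p$ by
$$\sum_{p'<p}\frac1{p'}<\mathfrak m+\log u\le\sum_{p'\le p}\frac1{p'}.$$
Then $\int_{I_p}du/u=1/p$. By the prime number theorem, $u=\log p+O((\log p)^{-3})$ on $I_p$. Put $\varphi_p:=p\int_{I_p}\varphi(u)\,du/u$. Jensen's inequality gives
$$\frac{|\varphi_p|^q}p\le\int_{I_p}|\varphi(u)|^q\frac{du}u,\qquad\frac{\Phi(\varphi_p)}p\le\int_{I_p}\Phi(\varphi(u))\frac{du}u.$$
An integrable periodic function $X$ satisfies $\int_0^vX=\langle X\rangle v+O(1)$. The five estimates follow by applying this, with partial integration, to $|\varphi|^q$, $\varphi$, $\varphi e^{-i\theta}$ and $\Phi\circ\varphi$. ∎

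Put $\ell:=\log w$, $L:=U\ell$, $R_1:=QU^{\varrho_1-1}$ and $R_2:=R_0U^\kappa$. These quantities involve only the prescribed values $f(p)=a_pp^i$ $(p\le w)$. We need $x$ with $\log x\asymp L$ at which the remainder is $\gg(R_1+R_2)x/L$. All functions in this section are exponentially multiplicative, so $\Xi=1$. Let $\eta\in\,]0,1]$ be a small constant.

*First case: $R_1\le\eta R_2$.* Take $f(p):=\varphi_p$ for $p>w$. The hypotheses of Theorem 1.2 hold for every $x\ge w^2$. Put $X(v):=e^{-v}M(e^v;f)-Cv^{\varrho-1}$ and $s:=1/L+i$. Then
$$\int_0^\infty X(v)e^{-sv}dv=\frac1{1+s}\exp\Big(\sum_p\frac{f(p)}{p^{1+s}}\Big)-\frac{C\,\Gamma(\varrho)}{s^\varrho}.$$
By (3.1) and Lemma 5.1, the first term on the right is $\asymp F_{e^L}(1)\asymp R_2$. The second is $\ll Q\ell^{-\varrho_1}\ll R_2U^{-\kappa}$. So the integral is $\gg R_2$ if $U_0$ is large.

Trivially $\int_0^{2\ell}|X|\ll R_0$. By (4.3) and (4.6), for $0<c_1<1$ the ranges $v<c_1L$ and $v>L/c_1$ contribute $\ll(U^{-\kappa}+c_1^\kappa)R_2$ to the integral. Choose $c_1$ small and then $U_0$ large. We find $v\asymp L$ with $|X(v)|\gg R_2/L$, with constants independent of $\eta$.

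By the first formula in (4.6), replacing $Cv^{\varrho-1}$ by the main term of the theorem changes $X(v)$ by $O(\eta R_2/L)$. We fix $\eta$ small enough and take $x:=e^v$.

*Second case: $R_1>\eta R_2$.* Take $x:=e^L$, and choose $d\ne0$ with $\Phi(\varrho+d)<0$. Let $f_0(p):=\varrho$ for $p>w$. Let $f_1$ agree with $f_0$ on the primes, except that $f_1(p):=\varrho+d$ for $x/w<p\le x$. Both functions satisfy the hypotheses of Theorem 1.2. We have
$$M(x;f_1)-M(x;f_0)\ll\sum_{m<w}|f_0(m)|\,\pi(x/m)\ll\frac{xR_0}L\le\frac{xR_1}{\eta U^\kappa L}.$$
On the other hand, $P(x;f_1)/P(x;f_0)-1\asymp\sum_{x/w<p\le x}1/p\asymp1/U$. So the two main terms differ by $\gg xR_1/L$. If $U_0$ is large, the remainder is $\gg xR_1/L$ for $f_0$ or for $f_1$. ∎

## 6. Proof of Theorem 1.4

By (1.1) and partial summation, uniformly for $v\ge u$ as $u\to\infty$,
$$Z(e^v;f)-Z(e^u;f)=\varrho\log(v/u)+o\big(1+\log(v/u)\big).\tag{6.1}$$
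In particular $|F_x(0)|\to\infty$ and, with $L=\log x$,
$$F_{e^v}(0)\ll F_x(0)\big\{(v/L)^{\varrho_1/2}+(v/L)^{2\varrho_1}\big\}\qquad(v\ge\log2).\tag{6.2}$$

*Sufficiency in* (i). Fix $\varepsilon$ and take $w=2$. Then (1.8) holds for large $x$. Let $\eta>0$. By (1.15), there are $T$ and $z_0$ such that $|F_z(\tau)|\le\eta(1+|\tau|)^{q-1}|F_z(0)|$ whenever $z\ge z_0$ and $|\tau|\ge T/\log z$. In the remaining ranges, $F_z(\tau)\ll_\eta F_z(0)$. Hence
$$H(z)\le\big\{2\eta+O_\eta\big(\min(1,\varepsilon L/\log z)\big)\big\}|F_z(0)|\qquad(2\le z\le x).$$
With (6.2), this gives $R\ll1+\{\eta+O_\eta(\varepsilon^{\min(1,\varrho_1/4)})\}|F_x(0)|$. In Theorem 1.1, let $x\to\infty$, then $\varepsilon\to0$, and then $\eta\to0$.

*Necessity in* (i). Assume (1.2), and let $\Lambda$ be as in (3.7). By (3.12), (6.1), (6.2) and dominated convergence in the variable $v/L$,
$$\int_0^\infty\Big|\frac{M(e^v;f)}{e^v}-\frac{\Xi\Lambda}v\Big(\frac vL\Big)^\varrho\Big|e^{-v/L}dv=o\big(F_x(0)\big).$$
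Therefore, uniformly for $s=1/L+i\tau$,
$$\frac1{1+s}\sum_{n\ge1}\frac{f(n)}{n^{1+s}}=F_x(0)\big\{\Xi e^{-\gamma\varrho}(Ls)^{-\varrho}+o(1)\big\}.$$
By (3.1), the series on the left is $\asymp F_x(\tau)\sum_n\xi(n)n^{-1-s}$. The series in $\xi$ converges absolutely for $\Re s\ge0$, and each of its Euler factors is periodic in $\tau$. If no factor vanishes on $\Re s=0$, this series is bounded away from $0$ for all small $\Re s\ge0$. We obtain
$$\limsup_{x\to\infty}\ \sup_{|\tau|\ge T/L}\frac{|F_x(\tau)|}{(1+|\tau|)|F_x(0)|}\ll T^{-\varrho_1}.\tag{6.3}$$
For $q=2$ this gives (1.15). The derivation of (6.3) used only (1.1), (1.2), (3.1), (3.12) and the non-vanishing of the Euler factors.

*Proof of* (ii). Suppose that $\kappa<\kappa'<\varrho_1$, and put $\eta:=\frac12(\varrho_1-\kappa')$. Let $|\tau|\ge1/L$ and $t:=\max(\log2,1/|\tau|)$. The primes $p\le e^t$ contribute a bounded factor to $F_x(\tau)/F_x(0)$. For every fixed $\eta'>0$, partial summation gives
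$$\sum_{e^t<p\le x}\frac{\Phi(f(p))}p\le\eta'\log(L/t)+O(1).$$
Hence (4.1), (6.1) and Lemma 4.2 yield
$$\Re\sum_{e^t<p\le x}\frac{f(p)(p^{-i\tau}-1)}p\le-\eta\log(L/t)+O\big(\log\log(20+|\tau|)\big).$$
This implies (1.15), and so (1.2).

Suppose instead that $\kappa\ge\varrho_1$. Let $f$ be exponentially multiplicative with $f(p)=\varphi_p$. By Lemma 5.1 it satisfies all the hypotheses, and $F_x(1)\asymp L^\kappa\gg F_x(0)$. This contradicts (6.3), so (1.2) fails. ∎

## 7. Proofs of the corollaries

### 7.1. Proof of Corollary 2.1

We may assume that $x\ge16$ and that $f(p^k)=0$ for $p^k>x$. We may also assume that $\varepsilon\le\frac14$, since the hypotheses for a larger $\varepsilon$ imply those for $\frac14$. Put $w:=x^\varepsilon=e^\ell$ and $\kappa:=\max\{\kappa_0,(1-\beta)\varrho\}$.

For the segment $[0,A]$, inequality (4.1) holds with
$$\lambda=\cos(\pi\varrho/A),\qquad\mu=0,\qquad\Psi(\theta)=\lambda\varrho+A(\cos\theta-\lambda)^+,\qquad\langle\Psi\rangle=(1-\beta)\varrho.$$
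So Theorem 1.2 holds with our $\kappa$, uniformly in $\varrho$.

Let $g_1$ be exponentially multiplicative, with $g_1(p)=f(p)-r(p)$ for $w<p\le x$ and $g_1(p)=0$ otherwise. Define $f_0$ by $f=f_0*g_1$. Then $f_0(p)=r(p)$ for $w<p\le x$, and $f_0$ has the same $\Xi$ as $f$. It satisfies the hypotheses of Theorem 1.2, with $D\le c\log(1/\varepsilon)+O(1)$. Put
$$\Lambda_0:=\frac{e^{Z(x;f_0)-\gamma\varrho}}{\Gamma(\varrho)},\qquad R_*:=\big(\varepsilon+\varepsilon^{\varrho-\kappa-c}\big)|\Lambda_0|.$$
By (4.3) and (4.6), with $c_{f_0}=Z(x;f_0)-\varrho\log L$,
$$N_0(v):=\frac{M(e^v;f_0)}{e^v}=\frac{\Xi\Lambda_0}L\Big(\frac vL\Big)^{\varrho-1}+O\Big(\frac{R_*}L\Big(\frac vL\Big)^{\kappa-1}\Big)\qquad(2\ell\le v\le L).\tag{7.1}$$

Put $\eta:=\varepsilon^{\omega_f\delta_1}$ and $k:=\mathfrak h/\omega_f\ge1$. Since $|f(p)-r(p)|\ll\{r(p)-\Re f(p)\}^{\omega_f}$, hypothesis (1.4) gives
$$\sum_{p\le z}\frac{|g_1(p)|^k\log p}p\ll\eta^k\log z.$$
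By Hölder's inequality, the same holds with $k$ replaced by $1$. So the measure $\alpha:=\sum_pg_1(p)p^{-1}\boldsymbol\delta_{\log p}$ satisfies $\|\alpha\|_1\ll\eta\log(1/\varepsilon)\ll1$. In particular $\Lambda_0\asymp e^{Z(x;f)}$.

Let $Y:=\exp\alpha$, and let $y_n$ be the mass of $u|Y|$ on $]L-n,L-n+1]$. From $u|Y|\le(u|\alpha|)*\exp|\alpha|$ and the inequalities of Hölder and Minkowski, we get
$$y_n\ll1,\qquad\sum_{n\in\mathbb Z}y_n\ll\eta L,\qquad\sum_{n\in\mathbb Z}y_n^k\ll\eta^kL.$$
It follows that
$$\sum_{1\le n\le L}y_nn^{\varrho-1}\ll\eta L^\varrho.\tag{7.2}$$
This is immediate if $\varrho\ge1$. If $\varrho<1$, it follows from Hölder's inequality, because $(1-\varrho)k/(k-1)\le1-b$.

Now $M(x;f)/x=\int N_0(L-u)\,dY(u)$. By (7.1), the range $u\le L/2$ contributes
$$\frac1L\big\{\Xi\Lambda_0\widehat Y(0)+O(\eta|\Lambda_0|+R_*)\big\}.$$
By (7.1), (7.2) and $y_n\ll1$, the range $L/2<u\le L-2\ell$ contributes $\ll(\eta|\Lambda_0|+R_*)/L$. The remaining range contributes
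$$\ll\frac1L\sum_{1\le n\le2\ell+1}e^{-n}M(e^n;|f_0|)\ll\frac1L\sum_{m\le ew^2}\frac{|f_0(m)|}m\ll\frac{R_0}L\ll\frac{R_*}L.$$
Since $\widehat Y(0)=e^{Z(x;f)-Z(x;f_0)}$, formula (3.12) gives (1.6) with $\delta=\min(1,\omega_f\delta_1,\varrho-\kappa-c)$. For fixed $\varrho<A$, we take $\kappa_0=(1-\beta)\varrho$.

For optimality, apply the construction of Section 5 to $[0,A]$, with $r:=|f|$ and with $w$ large in terms of $U$. Take $a_p:=A$ if $\log p\le U^{c/A}$ or $w^{1-\varrho/A}<p\le w$, and $a_p:=0$ otherwise. The left side of (1.3) then equals $D=c\log U+O(1)$, and that of (1.4) vanishes. For $z>w$, the left side of (1.5) is $\ll U^{c/A}+\varepsilon\log z\ll\varepsilon\log z$. By Theorem 1.3, the relative error is $\gg\varepsilon+\varepsilon^{\beta\varrho-c}$. ∎

### 7.2. Proof of Corollary 2.2

By partial summation, $Z(x;f)=\varrho\log L+c_f+O(L^{-a})$ with $c_f\ll1$. By (3.12) and Mertens' formula, the main term of (1.9) is therefore $xL^{\varrho-1}\{C_f+O(L^{-a})\}$. If $a=1$, the result follows from Theorem 1.2 with $x^\varepsilon=2$.

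Let $a<1$, and apply Theorem 1.1 with $w=2$ and $\varepsilon=L^{-a}$. Given $u=\log z\le L$ and $\tau$, put
$$t:=\min\{u,\max(\log2,1/|\tau|)\},\qquad t^*:=\min\{u,\max(t,t^{1/(1-a)})\}.$$
We split $\sum_{p\le z}f(p)p^{-1-i\tau}$ into three parts.

- The primes with $\log p\le t$ contribute $\varrho\log t+O(1)$.
- The range $t<\log p\le t^*$ is empty unless $t=1/|\tau|$. In that case, partial summation bounds its contribution by $O(1+|\tau|(t^*)^{1-a})=O(1)$.
- By (4.1) and Lemma 4.2, the remaining primes contribute at most $\kappa\log(u/t^*)+O(\log\log(20+|\tau|))$ to the real part.

Hence
$$H(z)\ll\sup_{\log2\le t\le u}\min(1,\ell/t)\,t^{\varrho_1}\max\big(1,u/t^{1/(1-a)}\big)^\kappa\ll u^\kappa+\ell^{\varrho_1}+\ell L^{\varrho_1-1}.$$
The last bound follows by treating $t\le u^{1-a}$ and $t>u^{1-a}$ separately, and noting that $u^{1-a}\le\ell$. Thus $R\ll L^\kappa+L^{\varrho_1-a\min(1,\varrho_1)}\log L$, as required.

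For optimality we use three exponentially multiplicative examples.

First take $f(p)=\varphi_p$. Its Dirichlet series at $1+\sigma+i$ is $\asymp\sigma^{-\kappa}$ as $\sigma\to0+$. A remainder $O(xL^{\kappa''-1})$ with $0<\kappa''<\kappa$ would make it $O(\sigma^{-\kappa''})$. So the exponent is at most $\varrho_1-\kappa$.

Next let $f_0(p)=\varrho$ for all $p$, let $d$ be as in Section 5, and put $\ell:=L^{1-a}$. Replacing $\varrho$ by $\varrho+d$ for $x<p\le xe^\ell$ leaves $M(x;f_0)$ unchanged and alters $C_{f_0}$ by $\asymp L^{-a}$. So the exponent is at most $a$.

Finally let $\varrho_1<1$ and $a<1$, and make the same replacement for $xe^{-\ell}<p\le x$. By the formula just proved and the prime number theorem, $M(x;f_0)$ changes by
$$d\sum_{xe^{-\ell}<p\le x}M(x/p;f_0)\sim\frac{d\,C_{f_0}x\ell^\varrho}{\varrho L}\asymp xL^{\varrho_1-1-a\varrho_1}.$$
The main term changes only by $O(xL^{\varrho_1-1-a})$. So the exponent is at most $a\varrho_1$. ∎

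### 7.3. Proof of Corollary 2.3

Parts (ii) and (iii), and their sharpness, follow from Theorem 1.4(ii) and the values of $\kappa$ found in Section 1. For $[-1,1]$, formula (1.12) gives $\kappa=(2/\pi)\cos(\pi\varrho/2)$.

For (i), take $\Phi(\zeta):=\zeta^q-m$ on $[0,\infty[$ and $\Phi:=\infty$ elsewhere, with $m$ large. The extremal function $\varphi$ is non-negative and has mean $\varrho>0$. Hence $\varrho-\kappa=\langle\varphi(1-\cos\theta)\rangle>0$, and Theorem 1.4(ii) applies.

For $q=1$, let $f$ be exponentially multiplicative, with $f(p):=2\pi\varrho\log p$ if $0\le\log p-2\pi n\le1/(2\pi n)$ for some $n\ge1$, and $f(p):=0$ otherwise. By the prime number theorem, $f$ satisfies (1.1), (3.12), and (1.7) with $q=1$. The series $\sum_pf(p)\{1-\cos(\log p)\}/p$ converges, so $F_x(1)\asymp F_x(0)$. This contradicts (6.3), and (1.2) fails. ∎

## Bibliography

[1] R. de la Bretèche & G. Tenenbaum, Remarks on the Selberg–Delange method, *Acta Arith.* **200** (2021), 349–369.

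[2] P.D.T.A. Elliott, Extrapolating the mean-values of multiplicative functions, *Indag. Math.* **51** (1989), 409–420.

[3] P.D.T.A. Elliott, Multiplicative function mean values: asymptotic estimates, *Funct. Approx.* **56** (2017), 217–238.

[4] P.X. Gallagher, A large sieve density estimate near $\sigma=1$, *Invent. Math.* **11** (1970), 329–339.

[5] A. Granville, A.J. Harper & K. Soundararajan, A new proof of Halász's theorem, and its consequences, *Compos. Math.* **155** (2019), 126–163.

[6] A. Granville & D. Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, *Ramanujan J.* **49** (2019), 287–319.

[7] A. Granville & K. Soundararajan, Decay of mean values of multiplicative functions, *Canad. J. Math.* **55** (2003), 1191–1230.

[8] G. Halász, Über die Mittelwerte multiplikativer zahlentheoretischer Funktionen, *Acta Math. Acad. Sci. Hungar.* **19** (1968), 365–403.

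[9] R.R. Hall, A sharp inequality of Halász type for the mean value of a multiplicative arithmetic function, *Mathematika* **42** (1995), 144–157.

[10] R.R. Hall & G. Tenenbaum, Effective mean value estimates for complex multiplicative functions, *Math. Proc. Camb. Phil. Soc.* **110** (1991), 337–351.

[11] A. Hildebrand, Multiplicative functions in short intervals, *Canad. J. Math.* **39** (1987), 646–672.

[12] K.-H. Indlekofer, I. Kátai & R. Wagner, A comparative result for multiplicative functions, *Lith. Math. J.* **41** (2001), 143–157.

[13] B.V. Levin & A.S. Fainleib, Application of some integral equations to problems of number theory, *Russian Math. Surveys* **22**, no. 3 (1967), 119–204.

[14] A.P. Mangerel, A strengthening of theorems of Halász and Wirsing, arXiv:1604.00295.

[15] A.P. Mangerel, Divisor-bounded multiplicative functions in short intervals, arXiv:2108.11401.

[16] H.L. Montgomery & R.C. Vaughan, Mean values of multiplicative functions, *Period. Math. Hungar.* **43** (2001), 199–214.

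[17] H.L. Montgomery & R.C. Vaughan, *Multiplicative Number Theory I. Classical Theory*, Cambridge University Press, 2007.

[18] R.T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[19] P. Shiu, A Brun–Titchmarsh theorem for multiplicative functions, *J. reine angew. Math.* **313** (1980), 161–170.

[20] G. Tenenbaum, Moyennes effectives de fonctions multiplicatives complexes, *Ramanujan J.* **44** (2017), 641–701; corrigendum, **51** (2020), 243–244; arXiv:1709.01315.

[21] G. Tenenbaum, On effective mean-values of arithmetic functions, arXiv:2507.10483.

[22] G. Tenenbaum & J. Verwee, Effective Erdős–Wintner theorems, *Proc. Steklov Inst. Math.* **314** (2021), 264–278.

[23] S.T. Tulyaganov, On a conjecture on sums of multiplicative functions, *Math. USSR-Sb.* **71** (1992), 387–403.

[24] E. Wirsing, Das asymptotische Verhalten von Summen über multiplikative Funktionen II, *Acta Math. Acad. Sci. Hungar.* **18** (1967), 411–467.
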